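\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mix}{t_{\mathrm{mix}}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\unif}{\mathsf{u}}
\DeclareMathOperator{\Varent}{Varent}
\DeclareMathOperator{\Var}{Var}
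\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title[Entropy concentration and cutoff on expanders]{Entropy need not concentrate on Cayley expanders, and almost transitive expanders need not have cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a bounded degree expander, cutoff is equivalent to concentration of the information $-\log P^t(X_0,X_t)$ at the mixing time. This suggests proving Peres' conjecture on cutoff for transitive expanders through a bound on the variance of the information in terms of the time, the degree and the spectral gap. We show that no bound of this kind improves on the trivial order: on some bounded degree Cayley expanders the variance is of order $t^2$. We also construct bounded degree expanders on $n$ vertices, with only $O(\log\log n)$ orbits of vertices, for which cutoff fails from every starting point. Cutoff fails as well for some weighted Cayley expanders of bounded degree. Peres' conjecture itself remains open.
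\end{abstract}

\maketitle

\section{Introduction}

Let $(X_t)_{t\ge0}$ be an irreducible reversible Markov chain on a finite set, with transition matrix $P$ and stationary law $\pi$. All our chains are lazy, that is, $P(x,x)\ge 1/2$. The main case is \textbf{\emph{lazy simple random walk}} (SRW) on a graph. We set
\[
d_x(t):=\|P^t(x,\cdot)-\pi\|_{\TV},\qquad \mix(\eps):=\min\{t:\max_x d_x(t)\le\eps\}.
\]
A sequence of chains has \textbf{\emph{cutoff}} if $\mix(\eps)/\mix(1-\eps)\to1$ for every $\eps\in(0,1)$. The \textbf{\emph{gap}} of a chain is $1-\lambda_2$, where $\lambda_2$ is the second largest eigenvalue of $P$. A sequence of chains, or of graphs, is a sequence of \textbf{\emph{expanders}} if the gaps are bounded away from $0$.

Peres conjectured that lazy SRW has cutoff on every sequence of vertex-transitive expanders of bounded degree and diverging size (see \cite{LP,LS,Sal2}). Cutoff is known on Ramanujan graphs, by Lubetzky and Peres \cite{LP}. Entropic proofs and extensions were given by Ozawa \cite{Oza} and by Bordenave and Lacoin \cite{BL}. For recent positive results on cutoff for other classes of graphs and groups, see \cite{Alt,BHS,HHS,PS}.

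The hypotheses of the conjecture cannot simply be dropped. Pak gave transitive chains without cutoff in which every state can be reached in one step (see \cite{CS}). Bounded degree expanders without cutoff were found by Peres and Wilson, by Lubetzky and Sly \cite{LS}, and by Hermon, Lacoin and Peres \cite{HLP}. These graphs are built around distinguished roots, and cutoff is shown to fail for the walk started there.

The conjecture can be restated as a concentration problem. The \textbf{\emph{information}} at time $t$ and the \textbf{\emph{varentropy}} are
\[
I_t:=-\log P^t(X_0,X_t),\qquad \Varent(t):=\max_x\Var_x(I_t).
\]
The mean of $I_t$ is the entropy of $X_t$.

\begin{atheorem}[Salez \cite{Sal2}]\label{thm:A}
Lazy SRW on a sequence of regular expanders of bounded degree and diverging size has cutoff if and only if $\Varent(\mix(\eps))=o(\mix(\eps)^2)$ for every $\eps\in(0,1)$.
\end{atheorem}

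On a graph of degree $D$ we have $0\le I_t\le t\log(2D)$, so trivially $\Varent(t)=O(t^2)$. Salez \cite{Sal1} proved the bound $O(t)$ for continuous time walks on bounded degree graphs of non-negative curvature. In \cite{Sal2} he put forward varentropy estimates on transitive graphs as a route to Peres' conjecture. On each fixed Cayley graph $\Varent(t)=o(t^2)$, by the Shannon theorem for random walks \cite{KV}. What is at stake is therefore uniformity. We formulate the problem as follows.

\begin{question}\label{q}
For lazy SRW on a vertex-transitive graph, is $\Varent(t)\le Ct$ with $C$ depending only on the degree and on the gap? Is it at least true that $\Varent(t)=o(t^2)$, uniformly over transitive graphs with given bounds on these two parameters?
\end{question}

By Theorem \ref{thm:A}, a positive answer to either part would prove the conjecture. We answer both parts in the negative.

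\begin{theorem}\label{thm:1}
There are constants $a,c>0$, a sequence of Cayley expanders of bounded degree, and times $t_n\to\infty$, such that lazy SRW on the $n$-th graph satisfies
\[
\bbP[I_{t_n}\le at_n]\ge c\qquad\text{and}\qquad \bbP[I_{t_n}\ge(a+1)t_n]\ge c .
\]
In particular $\Varent(t_n)\ge ct_n^2/4$.
\end{theorem}

Our second result moves the fluctuations to the mixing time. The price is a slight weakening of one hypothesis of the conjecture. We say that cutoff \textbf{\emph{fails from every starting point}} if there are $\eps>0$ and $t_n\to\infty$ such that the $n$-th chain satisfies
\begin{equation}\label{eq:fail}
\eps\le d_x(t)\le1-\eps\qquad\text{for all states $x$ and all }t\in[t_n,1.01\,t_n].
\end{equation}

\begin{theorem}\label{thm:2}
Each of the following classes contains a sequence of expanders for which cutoff fails from every starting point. Here $\Omega$ denotes the state space.
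\begin{itemize}
\item[(i)] Lazy symmetric random walks on groups, with step distributions supported on a bounded number of elements.
\item[(ii)] Lazy SRWs on Cayley graphs of degree $O(\log|\Omega|)$.
\item[(iii)] Lazy SRWs on bounded degree graphs whose automorphism groups have $O(\log\log|\Omega|)$ orbits of vertices.
\end{itemize}
\end{theorem}

The graphs in both theorems are simple. We know of no earlier bounded degree expanders for which cutoff fails from a typical starting point.

\begin{remark}\label{rem:open}
We do not disprove Peres' conjecture. In Theorem \ref{thm:1} the time $t_n$ has order $\sqrt{\log|\Omega|}$, while the mixing time has order $\log|\Omega|$. In Theorem \ref{thm:2}(i) some generators have weight of order $1/\log|\Omega|$. The theorems show that a proof of the conjecture must use the relation between the time and the size of the graph. It must also use a lower bound on the weights, and a bound on the number of generators is not enough.
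\end{remark}

\subsection{Organization of the note}
The ideas and their sources are described in \S\ref{sec:overview}. In \S\ref{sec:pre} we state general lemmas which reduce the analysis to linear algebra. They are proved in the appendix. Theorem \ref{thm:1} is proved in \S\ref{sec:ex1}, and parts (i) and (ii) of Theorem \ref{thm:2} in \S\ref{sec:ex2}. In \S\ref{sec:ex3} we replace the small weights by trees and obtain part (iii).

\section{An overview of the constructions}\label{sec:overview}

Our plan resembles that of Hermon, Lacoin and Peres \cite{HLP}. They reduce the distance to equilibrium to a simple functional of the trajectory, namely a hitting time. They then give separate tasks to separate parts of the graph. One part controls the fluctuations of the functional, and it may be a connection through a set of tiny stationary mass. Another part supplies the gap and leaves the functional alone.

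On a group these parts cannot be placed in different regions, since every generator is available everywhere. We separate them by linear algebra instead. Our functional is the dimension of a random subspace, and the gap is supplied by generators which differ from the identity by a map of bounded rank.

\subsection{A lamplighter walk whose information is not concentrated}
Take an $m\times m$ array of lamps. The lamplighter performs SRW on the cycle of columns, and it randomizes its current column at the rate of about one bit per step. By time $m^2$ a typical visited column has received about $m$ bits. The information is then comparable to $m$ times the range of the walk on the cycle, and this range is not concentrated. The gap, however, is $O(m^{-2})$, because the cycle is a quotient of the group.

\subsection{An idea to create a gap while keeping the fluctuations}
Regard the lamp configurations as a vector space, and add two transvections to the generators. With a suitable choice they generate, together with the old moves, the whole special linear group. The cycle is no longer a quotient, and we get an expander. Yet each transvection changes the dimension of the randomized subspace by at most $1$. If they are used with a small constant frequency, the fluctuations of order $m^2$ survive. This is Example \ref{ex:1}.

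\subsection{An idea to move the fluctuations to the mixing time}
The special linear group is so large that it mixes long after the lamps do. In Example \ref{ex:2} the maps of bounded rank span a space whose dimension is comparable to that of the lamp space. They come from evaluating products of functions at the points of an algebraic curve.

This space also contains a few maps of large rank, which we call jumps. The frequent generators already give the gap, and the jumps are used only a bounded number of times before mixing. A jump moves the subspace on which the lamps act to a fresh position, and so speeds up mixing. Whether enough jumps occur is random, and this destroys cutoff. In Example \ref{ex: 3} the jumps are edges between the roots of trees of height $O(\log\log|\Omega|)$. As in \cite{HLP}, mixing is then decided by the visits to a set whose mass is exponentially small in the height.

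\subsection{Related constructions}
Rare moves which accelerate mixing go back to Pak's example. There the move itself carries all the entropy, whereas our jumps carry a bounded amount. Trees are used to remove weights in \cite{HLP,LS}. Estimating entropy by counting independent lamps is classical, see \cite{KV} and, for linear groups, \cite{EF}. Alon, Lubotzky and Wigderson \cite{ALW} showed that orbits which form good codes give expanding semidirect products. Our gap estimates use bounded generation in the manner of Shalom \cite{Sha} and Kassabov \cite{Kas}. Writing a multiplication map as a short sum of rank one maps by means of a curve is the idea of Chudnovsky and Chudnovsky \cite{CC}. The use of modular curves for codes is due to Tsfasman, Vl\u{a}du\c{t} and Zink \cite{TVZ}.

\section{Preliminaries}\label{sec:pre}

Walks on groups move by right multiplication, and $\unif_E$ is the uniform law on a finite set $E$. The gap of a symmetric law on a group is the gap of the corresponding walk.

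\subsection{Spectral gaps}
For a symmetric law $\mu$ on a finite group $G$, a function $f\in\ell^2(G)$ and a set $E\subset G$, put
\[
\cE_\mu(f):=\frac12\sum_s\mu(s)\|f(\cdot\, s)-f\|^2,\qquad [f]_E:=\max_{g\in E}\|f(\cdot\, g)-f\|.
\]

\begin{definition}
Consider a family of pairs $(G,\mu)$ with subsets $E\subset G$. We call $E$ \textbf{\emph{controlled}} if $[f]_E^2\le C\,\cE_\mu(f)$ for all $f$, with one constant $C$ for the whole family.
\end{definition}

\begin{lemma}\label{lem:control}
Let $c>0$ be a constant, and let $\nu$ be a symmetric law on a subgroup $H\le G$ whose gap on $H$ is at least $c$.
\begin{itemize}
\item[(i)] The set $\{s:\mu(s)\ge c\}$ is controlled, and so is a product of boundedly many controlled sets.
\item[(ii)] If $\mu\ge c\nu$, or if the support of $\nu$ is controlled, then $H$ is controlled.
\item[(iii)] If $G$ is controlled, then the gap of $\mu$ is bounded away from $0$.
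\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:L2}
Consider a lazy reversible chain with gap $\gamma$. If $P^t(x,\cdot)\ge c\nu$ for a probability measure $\nu\le e^J\pi$, then $d_x(t+s)\le 1-c+e^{J/2-\gamma s}$ for all $s\ge0$.
\end{lemma}

\subsection{Lamps and dimensions}\label{sec:lamps}
Let a finite group $\Gamma$ act linearly on a finite vector space $V$. We write $V\rtimes\Gamma$ for the group with product $(v,g)(v',g')=(v+gv',gg')$. Fix a subspace $A\le V$. A \textbf{\emph{lamp step}} is a multiplication by an independent uniform element of $A$.

Consider a walk $(v_t,g_t)$, some of whose steps are lamp steps, and condition on everything except the values of the lamp steps. Then the $g_s$ are determined, and
\begin{equation}\label{eq:W}
v_t\text{ is uniform on a coset of }\quad W:=\sum_{\substack{s\le t\\ s\text{ a lamp step}}}g_sA .
\end{equation}

\begin{lemma}\label{lem:rank}
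Let $g_s=g_0\sigma_1\cdots\sigma_s$ and $g'_s=g_0\sigma'_1\cdots\sigma'_s$, $s\le t$, be products of linear maps of $V$. For all $A\le V$ and $\mathcal T\subset\{0,\dots,t\}$,
\[
\Big|\dim\sum_{s\in\mathcal T}g_sA-\dim\sum_{s\in\mathcal T}g'_sA\Big|\le\sum_{i=1}^t\rank(\sigma_i-\sigma_i').
\]
\end{lemma}

\begin{lemma}\label{lem:info}
Let $X$ have law $p$, and let $\Sigma$ take at most $L$ values. Suppose that, given $\Sigma$, the variable $X$ is uniform on a set of size $e^{J}$, where $J=J(\Sigma)$. Then for all $u>0$,
\[
\bbP\big[J-u\le-\log p(X)\le J+\log L+u\big]\ge1-2e^{-u}.
\]
\end{lemma}

\subsection{Removing rational weights}
Let $\mu=\frac12(\delta_e+\mu_0)$, where $\mu_0$ is a symmetric law on $G$ with at most $\Delta$ atoms. Let $s_0$ be its heaviest atom. Suppose that $D$ is a positive integer such that all values of $D\mu_0$ are even integers. Put
\begin{equation}\label{eq:lift}
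\widetilde G:=G\times\Z_{D+1},\qquad \widetilde S:=\{(s,i):1\le|i|\le D\mu_0(s)/2\}.
\end{equation}
The Cayley graph of $(\widetilde G,\widetilde S)$ is simple and has degree $D$. Its lazy SRW projects to the $\mu$-walk.

\begin{lemma}\label{lem:lift}
There is $c=c(\Delta)>0$ with the following properties.
\begin{itemize}
\item[(i)] If $\mu$ has gap $\gamma$, then lazy SRW on $(\widetilde G,\widetilde S)$ has gap at least $\min(\gamma,c)$.
\item[(ii)] Condition on the holding times and on the first coordinates of the moves. If $j$ moves have first coordinate $s_0$, then the $\Z_{D+1}$-coordinate of the walk is within $\sqrt D(1-c)^j$ of uniform in total variation.
\item[(iii)] The information $\widetilde I_t$ on $\widetilde G$ and the information $I_t$ on $G$ satisfy $I_t\le\widetilde I_t\le I_t+\log(D+1)+u$ with probability at least $1-e^{-u}$.
\end{itemize}
\end{lemma}

\section{Expansion without concentration of the information}\label{sec:ex1}

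We use three published results.

\begin{fact}\label{fact:groups}
\begin{itemize}
\item[(i)] \textup{(Kassabov \cite{Kas})} The groups $\SL_m(\F_2)$ with $3\mid m$ have symmetric generating sets of bounded size whose Cayley graphs are expanders.
\item[(ii)] \textup{(Gluck \cite{Glu})} For $n\ge3$, every non-trivial irreducible character $\chi$ of $\SL_n(\F_2)$ satisfies $|\chi(g)|\le\frac{19}{20}\chi(e)$ for all $g\neq e$. Hence the uniform law on the conjugacy class of transvections has gap at least $1/20$.
\item[(iii)] \textup{(Zelinsky \cite{Zel})} Every square matrix of size at least $2$ over a field is a sum of two invertible matrices.
\end{itemize}
\end{fact}

\begin{example}\label{ex:1}
Let $m\to\infty$ along multiples of $3$. Let $K:=\SL_m(\F_2)$, and let $\nu_K$ be the step law of lazy SRW for the generators of Fact \ref{fact:groups}(i). Let $U$ be the space of $m\times m$ matrices over $\F_2$. Put $V:=U\oplus\F_2$ and $\Gamma:=\SL(V)$. We use the following elements of $\Gamma$.
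\begin{itemize}
\item Each $\kappa\in K$ acts by $\kappa(x,y)=(\kappa x,y)$.
\item The \emph{shift} $z$ permutes the columns of $x$ cyclically and fixes $y$.
\item For $w\in U$ we set $\alpha_w(x,y)=(x+yw,y)$ and $\beta_w(x,y)=(x,y+\tr(wx))$. The transvections obtained when $w$ is the identity matrix are denoted by $\alpha$ and $\beta$.
\end{itemize}
An integer $k$ and a rational $\eps\in(0,1/2]$, both independent of $m$, will be chosen below. Let $\Gamma$ act diagonally on $V^k$, and put $G:=V^k\rtimes\Gamma$. Let $v\in U$ be the matrix with a single $1$, in position $(1,1)$, and let $A:=(\F_2v)^k$. The step law is
\[
\mu:=\frac12\delta_e+\frac{1-\eps}{6}\big(\nu_K+\unif_A+\unif_{\{z,z^{-1}\}}\big)+\frac\eps2\,\unif_{\{\alpha,\beta\}}.
\]
\end{example}

\begin{lemma}\label{lem:gap1}
For fixed $k$ and $\eps$, the gap of $\mu$ is bounded away from $0$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:control} repeatedly. The sets $K$, $A$ and $\{\alpha,\beta\}$ are controlled. For $\kappa\in K$ we have $\kappa\alpha\kappa^{-1}=\alpha_\kappa$ and $\kappa\beta\kappa^{-1}=\beta_{\kappa^{-1}}$. The maps $w\mapsto\alpha_w$ and $w\mapsto\beta_w$ are homomorphisms. So by Fact \ref{fact:groups}(iii) the groups $\{\alpha_w\}$ and $\{\beta_w\}$ are controlled.

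Every non-zero vector of $V$ has the form $g(0,1)$ with $g=\beta_{w'}\alpha_w$. The transvections $\tau$ for which $\tau-1$ has image $\F_2(0,1)$ are exactly the $\beta_w$ with $w\ne0$. Hence every transvection has the form $g\beta_{w''}g^{-1}$ with $g$ as above, and the set of transvections is controlled. By Fact \ref{fact:groups}(ii), $\Gamma$ is controlled.

Finally, $\Gamma$ is transitive on $V\setminus\{0\}$. So every element of $V^k$ is a product of $k$ conjugates of elements of $A$ by elements of $\Gamma$. Thus $G$ is controlled.
\end{proof}

We generate each step by first choosing one of the five terms of $\mu$ and then a value. Fix $t:=m^2$. Let $g_s$ be the $\Gamma$-coordinate of the walk started at the identity, and let $g_s'$ be the same product with all steps $\alpha,\beta$ deleted. Put
\[
R:=\dim\Span\{g_sv\},\qquad R':=\dim\Span\{g'_sv\},
\]
where $s$ ranges over the lamp steps up to time $t$.

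\begin{lemma}\label{lem:R}
There is a rational $c_1\in(0,1)$, independent of $k$ and $\eps$, such that
\[
\liminf_{m\to\infty}\bbP[R'\ge c_1t]>0\qquad\text{and}\qquad\liminf_{m\to\infty}\bbP[R'\le c_1t/8]>0 .
\]
\end{lemma}

\begin{proof}
Since $z$ commutes with $K$, we have $g'_s=\kappa_sz^{h_s}$. Here $\kappa_s$ is the product of the $K$-steps and $h_s$ is a lazy symmetric walk on $\Z$. The matrix $g_s'v$ has a single non-zero column. This column equals $\kappa_se_1$, and its position is determined by $h_s$ modulo $m$. Hence $R'=\sum_{j\in\Z_m}R_j$, where $R_j\le m$ is the dimension spanned by the vectors $\kappa_se_1$ at the lamp steps with $h_s\equiv j$.

In particular $R'$ is at most $m$ times the size of the range of $(h_s)_{s\le t}$. By Donsker's theorem the second assertion holds for every $c_1>0$.

For the first assertion, condition on the types of all steps and on the values of the shifts. Let $n_j$ count the lamp steps $s\le t$ with $h_s\equiv j$ that immediately follow a $K$-step. Multiplying all $\kappa_s$ on the left by one element of $K$ does not change $R_j$. So we may take $\kappa_0$ uniform.

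We use the hitting estimate for expander walks of \cite{AKS}. Let $Q$ be the transition operator of $\nu_K$. Its non-trivial eigenvalues lie in $[0,\lambda]$ for an absolute constant $\lambda<1$. Let $\psi\ne0$ be a linear functional on $\F_2^m$, and let $\Pi$ be multiplication by the indicator of $\{\kappa:\psi(\kappa e_1)=0\}$. This set has density at most $1/2$, so
\[
\|\Pi Q^i\Pi\|\le\rho:=(1+\lambda)/2\qquad\text{for all }i\ge1 .
\]
Thus $\psi$ vanishes on all the $n_j$ vectors with conditional probability at most $\rho^{n_j-1}$. The annihilator of a subspace of dimension $R_j$ has $2^{m-R_j}$ elements. Writing $\bbE'$ for the conditional expectation, we get
\[
\bbE'[2^{-R_j}]\le2^{-m}+\rho^{n_j-1}\le3\rho^{\min(n_j,m)}.
\]
By Jensen's inequality,
\begin{equation}\label{eq:ER}
\bbE R'\ge\log_2(1/\rho)\sum_j\bbE\min(n_j,m)-2m .
\end{equation}

Lamp steps, $K$-steps and shifts each have probability at least $1/12$. So $\sum_j\bbE n_j\ge(t-1)/144$. The usual bound for return probabilities on a cycle gives, with absolute constants,
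\[
\sum_j\bbE n_j^2\le\sum_{s,s'\le t}\bbP[h_s\equiv h_{s'}]\le C'\sum_{s,s'\le t}(1+|s-s'|)^{-1/2}\le Cm^3 .
\]
For $L\ge1$ and $n\ge0$ we have $\min(n,m)\ge L^{-1}\big(n-n^2/(Lm)\big)$. Taking $L$ to be a large absolute constant in \eqref{eq:ER}, we find $\bbE R'\ge2c_1t$ for large $m$, with $c_1$ absolute. As $R'\le t$, this gives $\bbP[R'\ge c_1t]\ge c_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Take $\eps:=c_1/8$. With probability $1-o(1)$, at most $\eps t$ of the first $t$ steps are $\alpha$ or $\beta$. On that event $|R-R'|\le\eps t$, by Lemma \ref{lem:rank}. By Lemma \ref{lem:R}, both events
\begin{equation}\label{eq:two}
\{R\le c_1t/4\}\qquad\text{and}\qquad\{R\ge3c_1t/4\}
\end{equation}
have probability bounded away from $0$.

Let $\Sigma$ record the types of the first $t$ steps, and the values of those which are not lamp steps. It takes at most $C_0^t$ values, where $C_0$ does not depend on $k$. By \eqref{eq:W}, given $\Sigma$ the walk is uniform on a set of size $2^{kR}$.

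For fixed $k$, the weights of $\mu$ have a common denominator which is independent of $m$. Pass to the Cayley graph \eqref{eq:lift}. Its degree is bounded, and it is an expander by Lemmas \ref{lem:gap1} and \ref{lem:lift}(i). Apply Lemmas \ref{lem:info} and \ref{lem:lift}(iii) with $u=t$. With probability $1-o(1)$,
\[
kR\log2-t\le\widetilde I_t\le kR\log2+(3+\log C_0)t .
\]
Choose $k$ with $\frac12kc_1\log2\ge5+\log C_0$. By \eqref{eq:two}, the theorem holds with $a=\frac14kc_1\log2+3+\log C_0$.
\end{proof}

\section{A weighted Cayley expander without cutoff}\label{sec:ex2}

\subsection{Building blocks}
Let $p\ge7$ be prime, and put $K:=\PSL_2(\F_p)$ and $N:=|K|$. Let $\nu_K$ be uniform on the four matrices
$\left(\begin{smallmatrix}1&\pm1\\0&1\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}1&0\\\pm1&1\end{smallmatrix}\right)$.
By Selberg's theorem (see \cite[Chapter 4]{Lub}), its gap is at least an absolute constant $\gamma_K\in(0,1]$. We also need the following classical properties of the modular curve of level $p$.

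\begin{fact}[Igusa \cite{Igu}, Ihara \cite{Iha}]\label{fact:curve}
Let $\ell\equiv1\pmod{12}$ be a prime different from $p$, and let $q:=\ell^2$. There is a smooth projective geometrically connected curve $\mathcal X$ over $\F_q$, with a Galois covering $j:\mathcal X\to\mathbf P^1$ over $\F_q$ with group $K$, such that:
\begin{itemize}
\item[(i)] The genus of $\mathcal X$ is $\mathfrak g=1+N(p-6)/(12p)$.
\item[(ii)] There are $r:=(\ell-1)/12$ points of $\F_q\subset\mathbf P^1$, the supersingular ones, above each of which lie $N$ distinct $\F_q$-rational points.
\end{itemize}
\end{fact}

Choose points $P_1,\dots,P_r$, one in each of these fibres. The $rN$ points $\kappa P_i$ are distinct. For $a\ge1$, let $\cL_a$ be the space of rational functions over $\F_q$ whose poles are bounded by $a$ times the polar divisor of $j$. That divisor is $K$-invariant and has degree $N>2\mathfrak g-2$. So $K$ acts on $\cL_a$, and the Riemann--Roch theorem gives
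\begin{equation}\label{eq:RR}
\dim\cL_a=aN+1-\mathfrak g\ge(a-\tfrac1{12})N .
\end{equation}
A non-zero element of $\cL_a$ vanishes at no more than $aN$ of the points $\kappa P_i$. The product of two elements of $\cL_2$ lies in $\cL_4$.

The restriction map $\cL_2\to\F_q^{KP_1}$ has kernel $(j-j(P_1))\cL_1$, so it is onto by \eqref{eq:RR}. Pick a function in $\cL_2$ which restricts to the indicator of $P_1$, and let $U\le\cL_2$ be the span of its $K$-translates. Restriction is an isomorphism from $U$ to $\F_q^{KP_1}$. Thus $\dim U=N$, and
\[
\langle x,y\rangle:=\sum_{P\in KP_1}x(P)y(P)
\]
is a non-degenerate $K$-invariant bilinear form on $U$.

For $P=\kappa P_i$, let $\ev_P\in\cL_4^*$ be evaluation at $P$, and define $e_P\in U$ by $\langle e_P,x\rangle=x(P)$. Each $\omega\in\cL_4^*$ gives a linear map $\hat\omega:U\to U$ through
\[
\langle\hat\omega x,y\rangle=\omega(xy).
\]
All these assignments are $K$-equivariant. The map given by $\ev_P$ is $x\mapsto x(P)e_P$, which has rank at most one. The map given by the $K$-invariant functional $\omega_0:=\sum_{P\in KP_1}\ev_P$ is the identity.

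\subsection{The example}
Set $k:=20$ and $r_0:=200$. Fix a rational $\theta\in(0,1/200]$ such that $\theta/(\frac12-\theta)\le\gamma_K/200$. The prime $\ell$ will be a large constant, and in particular $r\ge r_0$. Limits are taken as $p\to\infty$. An \emph{absolute} constant depends on neither $\ell$ nor $p$, whereas $c$ and $C$ may depend on $\ell$. Our unit of time is
\[
T:=N/(r_0\theta)\ge N .
\]

\begin{example}\label{ex:2}
Let $M:=(\cL_4^*)^k$, $V_1:=U^k$ and $V:=U\oplus V_1$. An element $(\omega_1,\dots,\omega_k)$ of $M$ acts on $V$ by
\[
(x,y)\mapsto\big(x,\ y+(\hat\omega_1x,\dots,\hat\omega_kx)\big).
\]
Together with the action of $K$, this is an action of $\Gamma:=M\rtimes K$. Put $G:=V\rtimes\Gamma$. We use the following generators.
\begin{itemize}
\item The \emph{lamps} are the elements of $A:=\Span\{e_{P_i}:i\le r\}\le U$.
\item We set $B:=(\Span\{\ev_{P_i}:i\le r_0\})^k\le M$. Every $b\in B$ satisfies $\rank(b-1)\le r_0$ on $V$, since $(b-1)(x,y)$ depends only on $x(P_1),\dots,x(P_{r_0})$.
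\item For $i\le k$, the \emph{jump} $z_i\in M$ has $\omega_0$ in coordinate $i$ and $0$ elsewhere. It adds $x$ to the $i$-th coordinate of $y$. It commutes with $\Gamma$ and with $V_1$.
\end{itemize}
Define
\begin{align*}
\mu&:=\tfrac12\delta_e+(\tfrac12-2\theta)\nu_K+\theta\,\unif_A+\theta\,\unif_B,\\
\mu'&:=(1-\tfrac1N)\mu+\tfrac1{2N}\big(\delta_e+\unif_{\{z_1^{\pm1},\dots,z_k^{\pm1}\}}\big).
\end{align*}
The example is the $\mu'$-walk on $G$.
\end{example}

For fixed $\ell$, the support of $\mu'$ has bounded size and $\log|G|$ has order $N$. By \eqref{eq:RR},
\begin{equation}\label{eq:size}
\log_q|G|\ge(k+1)N+\tfrac{47}{12}kN\ge99N .
\end{equation}
The bound on the number of zeros shows that, for every set $\mathcal K\subset K$,
\begin{equation}\label{eq:span}
\sum_{\kappa\in\mathcal K}\kappa A=U\ \text{ if }r|\mathcal K|>2N,\qquad
\sum_{\kappa\in\mathcal K}\kappa B=M\ \text{ if }r_0|\mathcal K|>4N .
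\end{equation}
Here $\kappa A$ and $\kappa B$ refer to the linear actions of $K$, which are conjugations inside $G$.

\begin{lemma}\label{lem:gap2}
The gap of $\mu$ is at least an absolute constant $\gamma_0>0$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:control} to the family indexed by both $\ell$ and $p$. The subgroups $K$, $A$ and $B$ are controlled. So the law $N^{-1}\sum_\kappa\unif_{\kappa A}$ on $U$ has controlled support. Its eigenvalue at a character $\chi$ is the fraction of $\kappa$ for which $\chi$ is trivial on $\kappa A$. For non-trivial $\chi$ this is at most $2/r\le1/2$, by \eqref{eq:span}. Hence $U$ is controlled. In the same way $M$ is controlled.

Each element of $V_1$ is a product of $k$ commutators $z_ix_iz_i^{-1}x_i^{-1}$ with $x_i\in U$. So $V_1$ is controlled, and so is $G=V_1UMK$.
\end{proof}

The next lemma shows that few steps are wasted on repeated positions in $K$.

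\begin{lemma}\label{lem:distinct}
Record the $K$-coordinate of the $\mu$-walk at its first $n\le N/40$ lamp steps. With probability at least $1/2$, at least $0.96n$ distinct values occur. The same holds for $B$-steps.
\end{lemma}

\begin{proof}
Let $\eta:=\theta/(\frac12-\theta)$. The recorded values form a walk with step law $\sum_{i\ge0}\eta(1-\eta)^i\nu_K^{*i}$. Its non-trivial eigenvalues have the form $\eta/(1-(1-\eta)\lambda)$ with $\lambda\le1-\gamma_K$, so they lie in $(0,1/200]$. Two values with indices $i$ apart therefore agree with probability at most $1/N+200^{-i}$. The expected number of agreeing pairs is at most $n(\frac1{80}+\frac1{199})<n/50$. Now apply Markov's inequality.
\end{proof}

\subsection{Two scenarios}
We treat Examples \ref{ex:2} and \ref{ex: 3} together. Let $(Y_t)$ be a process on $G$ which starts at a fixed element and makes steps of two kinds. The \textbf{\emph{main steps}} form an i.i.d.\ sequence with law $\mu$. The \textbf{\emph{side steps}} take values in the abelian group generated by $V_1$ and the jumps. Their times and values are independent of the sequence of main steps. Let $\zeta_n$, $n\ge1$, be the product of the side steps between the main steps number $n$ and $n+1$. We assume the following.
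\begin{itemize}
\item[(S1)] The $\zeta_n$ are i.i.d., $\bbP[\zeta_1\notin V_1]\le C/N$, and $\bbP[\zeta_1\in V_1z_i]\ge c/N$ for all $i\le k$.
\item[(S2)] With probability $1-o(1)$, at most $N/100$ side steps occur by time $5T$.
\item[(S3)] For every $n$, the first $n$ side steps have at most $q^n$ possible sequences of values.
\end{itemize}

\begin{proposition}\label{prop:main}
There is an absolute constant $C_1$ such that the following holds for all large $\ell$. Under \textup{(S1)--(S3)} there is $c_2>0$ such that, for all large $p$:
\begin{itemize}
\item[(i)] For $t=\lfloor4.5T\rfloor$ there is a set $\cS\subset G$ with $|\cS|\le q^{-N}|G|$ and $\bbP[Y_t\in\cS]\ge c_2$.
\item[(ii)] For $t=\lceil4.35T\rceil$ there is an event $\mathcal G$ with $\bbP[\mathcal G]\ge c_2$ and
\[
\max_y\bbP[Y_t=y\mid\mathcal G]\le Nq^{C_1N/r}/|G| .
\]
\end{itemize}
\end{proposition}

\begin{proof}
The \emph{schedule} consists of the types of all steps, together with the values of the $K$-steps and of the side steps. Given the schedule, the values of the lamp steps and of the $B$-steps are independent and uniform. Let $g_0$ be the $\Gamma$-coordinate just before the first main step, and let $W$ be the space in \eqref{eq:W}.

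\medskip
(i) Consider the event that the following three conditions hold:
\begin{itemize}
\item $\zeta_n\in V_1$ for all $n\le t$,
\item at most $N/100$ side steps occur by time $t$,
\item at most $4.6N/r_0$ steps of type $B$ occur by time $t$.
\end{itemize}
The first has probability at least $(1-C/N)^t$, which is bounded away from $0$. The other two have probability $1-o(1)$. Let $\cS$ be the set of values that $Y_t$ can take on this event.

Each step is a holding step, one of four $K$-steps, a lamp step, a $B$-step or a side step. By (S3), the number of possible schedules up to time $t$ is at most $8^tq^{N/100}$. This is at most $q^{0.4N}$ for large $\ell$, because $t/N$ is bounded by an absolute constant. Given the schedule, the $B$-steps have at most $q^{4.6kN}$ possible sequences of values.

Fix these values too. If the $B$-steps were deleted, the $\Gamma$-coordinate would lie in $g_0K$ at every lamp step, and $W$ would lie in $g_0U$. So $\dim W\le N+4.6N$ by Lemma \ref{lem:rank}. Altogether
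\[
\log_q|\cS|\le0.4N+92N+5.6N=98N ,
\]
and (i) follows from \eqref{eq:size}.

\medskip
(ii) Put $w:=\lceil4N/(r\theta)\rceil$. Split the first indices of main steps into $2k+1$ consecutive blocks of length $w$, followed by a final block of length $\lceil4.3T\rceil$. For large $\ell$ their total length is at most $4.31T$. Let $\mathcal G$ be the event that:
\begin{itemize}
\item[(a)] In each of the blocks $1,3,\dots,2k+1$, all $\zeta_n$ lie in $V_1$, and the $K$-coordinate takes more than $2N/r$ distinct values at lamp steps.
\item[(b)] For each $i\le k$, exactly one $\zeta_n$ in block $2i$ lies outside $V_1$, and it lies in $V_1z_i$.
\item[(c)] In the final block the $K$-coordinate takes more than $4N/r_0$ distinct values at $B$-steps.
\item[(d)] All the blocks are completed by time $t$.
\end{itemize}
This event is determined by the schedule.

With probability $1-o(1)$, a block of length $w$ contains at least $\lceil3N/r\rceil$ lamp steps. Likewise the final block contains at least $\lceil4.2N/r_0\rceil$ steps of type $B$. Both numbers are at most $N/40$. By Lemma \ref{lem:distinct}, each requirement on distinct values holds with probability at least $1/2-o(1)$. These requirements concern the increments in disjoint blocks, so they are independent of each other and of the $\zeta_n$. Since $w$ has order $N$, (S1) shows that the requirements on the $\zeta_n$ hold with probability bounded away from $0$. Finally, (d) has probability $1-o(1)$ by (S2). Thus $\bbP[\mathcal G]$ is bounded away from $0$.

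Fix a schedule in $\mathcal G$. A $B$-step made when the $K$-coordinate is $\kappa$ adds a uniform element of $\kappa B$ to the $M$-coordinate. By (c) and \eqref{eq:span}, the $M$-coordinate of $Y_t$ is therefore uniform on $M$.

Now fix also the values of the $B$-steps, in any way. Suppose first that the $B$-steps in the first $2k+1$ blocks are deleted. For $0\le i\le k$, the $\Gamma$-coordinate at the lamp steps of block $2i+1$ is then $g_0z_1\cdots z_i\kappa$, where $\kappa$ is the product of the $K$-steps so far. By (a) and \eqref{eq:span}, the lamps of this block span $g_0z_1\cdots z_iU$. We have
\[
z_1\cdots z_iU=\{(x,(\underbrace{x,\dots,x}_{i},0,\dots,0)):x\in U\},
\]
and these $k+1$ spaces add up to $V$. Restoring the deleted steps, we get from Lemma \ref{lem:rank} that
\[
\dim V-\dim W\le(2k+1)wr_0\le C_1N/r
\]
with $C_1$ absolute.

By \eqref{eq:W}, given any schedule in $\mathcal G$, each value of $Y_t$ has probability at most $|M|^{-1}|V|^{-1}q^{C_1N/r}$. Since $|G|=N|M||V|$, this proves (ii).
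\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}(i) and (ii)]
In the $\mu'$-walk, declare the steps drawn from the second term of $\mu'$ to be side steps. Conditions (S1)--(S3) clearly hold. Proposition \ref{prop:main}(i) gives
\begin{equation}\label{eq:lower}
d_x(\lfloor4.5T\rfloor)\ge c_2-o(1).
\end{equation}

Recall that $\log q=2\log(12r+1)$. Since $C_1$, $\gamma_0$ and $T/N$ are absolute constants, we can fix $\ell$ so large that also
\begin{equation}\label{eq:ell}
\frac{C_1N\log q}{r}\le\frac{\gamma_0}{10}\cdot0.04\,T .
\end{equation}
The gap of $\mu'$ is at least $(1-1/N)\gamma_0\ge\gamma_0/10$. Apply Proposition \ref{prop:main}(ii) and then Lemma \ref{lem:L2} with $s=\lceil0.04T\rceil$. This gives
\begin{equation}\label{eq:upper}
d_x(\lceil4.4T\rceil)\le1-c_2+o(1).
\end{equation}
As $d_x$ is non-increasing, \eqref{eq:fail} holds with $t_n=\lceil4.4T\rceil$ and $\eps=c_2/2$. This proves (i).

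For (ii), apply \eqref{eq:lift} to $\mu'$. We may take $D=O(N)=O(\log|G|)$. The resulting Cayley graphs are expanders by Lemma \ref{lem:lift}(i). With probability $1-o(1)$, the heaviest atom is used at least $cT$ times by time $T$. So by Lemma \ref{lem:lift}(ii), passing to $\widetilde G$ changes $d_x(t)$ by $o(1)$ for $t\ge T$.
\end{proof}

\section{From Example \ref{ex:2} to simple random walk on a bounded degree graph}\label{sec:ex3}

We keep the notation of \S\ref{sec:ex2}, including the choice \eqref{eq:ell}. Write $\mu=\frac12(\delta_e+\mu_0)$. Let $D$ be a large integer, independent of $p$, such that $D\mu_0$ takes even integer values.

\begin{example}\label{ex: 3}
Choose $h$ with $N\le\ell^h<\ell N$. Take $u_1,\dots,u_h\in V_1$ linearly independent over $\F_\ell$. Let $H_i$ be the $\F_\ell$-span of $u_1,\dots,u_i$, with $H_0$ trivial. The vertices of \emph{level} $i$, for $0\le i\le h$, are the cosets $gH_i$ with $g\in G$. There are three kinds of edges.
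\begin{itemize}
\item At level $0$ we put the $D$-regular multigraph with adjacency matrix $(g,g')\mapsto D\mu_0(g^{-1}g')$.
\item For $i<h$ we join $gH_i$ to its \emph{parent} $gH_{i+1}$. These edges form a forest of $\ell$-ary trees whose leaves are the elements of $G$.
\item At level $h$ we join $gH_h$ to $gz_i^{\pm1}H_h$ for all $i\le k$. This is well defined because the jumps commute with $H_h$.
\end{itemize}
\end{example}

The degrees are $D+1$ at level $0$, $\ell+2k$ at level $h$, and $\ell+1$ in between. The number of vertices lies between $|G|$ and $2|G|$. The group $G$ acts by automorphisms from the left, transitively on each level. So there are at most $h+1=O(\log\log|G|)$ orbits. Multiple edges and loops will be removed at the end.

\begin{lemma}\label{lem:gap3}
If $\mu$ has gap $\gamma$, then lazy SRW on Example \ref{ex: 3} has gap at least $\gamma/10$.
\end{lemma}

\begin{proof}
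Let $f$ be a function whose sum over level $0$ vanishes. Let $F_i$ be the sum of $f^2$ over level $i$, and let $\mathcal D$ be the sum of $(f(x)-f(y))^2$ over all edges. The edges at level $0$ give $2\gamma DF_0\le\mathcal D$.

If $x$ is the parent of $y$, then $f(x)^2\le2f(y)^2+2(f(x)-f(y))^2$. Summing over all such pairs yields
\[
(\ell-2)\sum_{i\ge1}F_i\le2F_0+2\mathcal D .
\]
Since $\ell+2k\le2(\ell-2)$ and $D\ge5$,
\[
\sum_x\deg(x)f(x)^2\le(D+5)F_0+4\mathcal D\le(\gamma^{-1}+4)\mathcal D\le5\gamma^{-1}\mathcal D .
\]
Every function differs by a constant from such an $f$. So the non-lazy walk has gap at least $\gamma/5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}(iii)]
Start lazy SRW at any vertex. We represent its position as $Y_tH_{J_t}$, where $J_t$ is the level and $Y_t\in G$. At level $0$, with probability $D/(D+1)$ the process $Y$ makes a main step with law $\mu$. Otherwise the walk holds or moves to the parent, with equal probabilities. All steps other than main steps are side steps, with the following values.
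\begin{itemize}
\item A holding step, or a move to the parent, has value $e$.
\item A move down from level $i$ has a uniform value in $\F_\ell u_i$.
\item A move along an edge at level $h$ has the corresponding value $z_i^{\pm1}$.
\end{itemize}
The times and values of the side steps are independent of the sequence of main steps. We check (S1)--(S3), uniformly in the starting vertex.

Given the earlier side steps, each side step can be made in at most $\ell+2k+2\le q$ ways. This gives (S3).

The level is a birth and death chain. From a positive level it goes down with probability at least $1/3$, and up with probability at most $1/12$. So the time needed to reach level $0$ at the start has mean $O(h)$. The numbers of side steps between consecutive main steps are i.i.d. Their variance is bounded, and their mean is at most an absolute constant divided by $D$. For large $D$, (S2) follows from the inequalities of Markov and Chebyshev.

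The $\zeta_n$ are i.i.d.\ by the Markov property. From level $1$, the chance of reaching level $h$ before level $0$ is $(\ell-1)/(\ell^h-1)$, which has order $1/N$. This gives the upper bound in (S1). Suppose that level $h$ has been reached. With probability bounded away from $0$, the walk next uses the edge $z_i$, then descends to level $0$ without returning to level $h$, and then makes a main step. This gives the lower bound in (S1).

So Proposition \ref{prop:main} applies. Each vertex has stationary mass between $c/|G|$ and $C/|G|$. The set $\{yH_i:y\in\cS,\ i\le h\}$ therefore has stationary mass at most $C(h+1)q^{-N}=o(1)$. This proves \eqref{eq:lower}.

Each vertex is a coset of size at most $\ell N$. So, given $\mathcal G$, the law of the walk at time $\lceil4.35T\rceil$ is at most $CN^2q^{C_1N/r}\pi$. Lemmas \ref{lem:L2} and \ref{lem:gap3} together with \eqref{eq:ell} now prove \eqref{eq:upper}. Hence cutoff fails from every starting point.

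To obtain a simple graph, repeat the construction with the group $\widetilde G$ of \eqref{eq:lift}, placing the Cayley graph of $(\widetilde G,\widetilde S)$ at level $0$. The degrees and the bound on the number of orbits are unchanged. The graphs are expanders, by Lemma \ref{lem:lift}(i) and the proof of Lemma \ref{lem:gap3}. The new walk projects to the old one, and only main steps change its $\Z_{D+1}$-coordinate. By Lemma \ref{lem:lift}(ii), the distances to equilibrium of the two walks differ by $o(1)$ for $t\ge T$.
\end{proof}

\appendix
\section{Proofs of the preliminary results}

\subsection{Proof of Lemma \ref{lem:control}}
Part (i) follows from the definition of $\cE_\mu$ and from $[f]_{EE'}\le[f]_E+[f]_{E'}$.

For (ii), let $f^H$ be obtained by averaging $f$ on each coset $xH$. The Poincar\'e inequality on each coset gives
\[
[f]_H^2\le4\|f-f^H\|^2\le4c^{-1}\cE_\nu(f).
\]
In the first case $\cE_\nu\le c^{-1}\cE_\mu$. In the second we use $\cE_\nu(f)\le\frac12[f]^2_{\operatorname{supp}\nu}$.

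Part (iii) follows from $\|f-f^G\|\le[f]_G$. \qed

\subsection{Proof of Lemma \ref{lem:L2}}
The density of $\nu$ has norm at most $e^{J/2}$ in $\ell^2(\pi)$. By laziness the non-trivial eigenvalues lie in $[0,1-\gamma]$. Hence $\|\nu P^s-\pi\|_{\TV}\le e^{J/2-\gamma s}$. The rest of $P^t(x,\cdot)$ has mass $1-c$. \qed

\subsection{Proof of Lemma \ref{lem:rank}}
We have $g_s-g_s'=\sum_{i\le s}g_{i-1}(\sigma_i-\sigma_i')\sigma'_{i+1}\cdots\sigma'_s$. So for every $s$, the image of $g_s-g'_s$ lies in the single space $E:=\sum_{i\le t}g_{i-1}(\sigma_i-\sigma'_i)V$. The two sums in the lemma agree modulo $E$, and $\dim E$ is at most the sum of the ranks. \qed

\subsection{Proof of Lemma \ref{lem:info}}
At most $e^{J-u}$ points $x$ satisfy $p(x)\ge e^{u-J}$. Given $\Sigma$, the chance that $X$ is one of them is at most $e^{-u}$. Next, let $p'$ be the law of $\Sigma$. Then $p(X)\ge p'(\Sigma)e^{-J}$, and $\bbP[p'(\Sigma)<e^{-u}/L]\le e^{-u}$. \qed

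\subsection{Proof of Lemma \ref{lem:lift}}
For a character $\chi$ of $\Z_{D+1}$ and an atom $s$ of $\mu_0$, let $\phi_s(\chi)$ be the average of $\chi(i)$ over $1\le|i|\le D\mu_0(s)/2$. The modulus $D+1$ is odd and $\mu_0(s_0)\ge1/\Delta$. Summing the geometric series shows that $|\phi_{s_0}(\chi)|\le1-c'$ for all non-trivial $\chi$, where $c'=c'(\Delta)>0$.

The non-lazy transition operator maps the function $f(g)\chi(i)$ to
\[
\sum_s\mu_0(s)\phi_s(\chi)f(gs)\chi(i).
\]
For non-trivial $\chi$, its norm on such functions is at most $1-c'/\Delta$. This proves (i).

Under the conditioning in (ii), the second coordinates of the moves are independent. So all non-trivial Fourier coefficients of their sum have modulus at most $(1-c')^j$. Part (ii) follows from Plancherel's identity.

For (iii), note that $\widetilde I_t-I_t$ is minus the logarithm of the conditional probability of the second coordinate given the first. This coordinate takes at most $D+1$ values. \qed

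\end{document}
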